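\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{\rho_{\max}}

\title{A simpler solution to the geodesic $2$-center problem\\ in a simple polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A \emph{geodesic $2$-center} of a simple polygon consists of the centers of
  two geodesic disks of the smallest common radius that together cover the
  polygon. Oh, De Carufel and Ahn showed how to compute one in
  $O(n^2\log^2 n)$ time, where $n$ is the number of vertices. We give a short
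  proof of their theorem, with the better bound $O(n^2\log n)$. The main
  observation is that the problem is convex once we fix the two edges on which
  the boundary passes from one disk to the other.
\end{abstract}

\section{Introduction}

Let $P$ be a simple polygon with $n$ vertices, and let $d(p,q)$ denote the
length of the shortest path from $p$ to $q$ inside $P$. The \emph{geodesic
$2$-center problem} asks for points $c_1,c_2\in P$ attaining
\[
  r^*=\min_{c_1,c_2\in P}\ \max_{p\in P}\ \min\{d(c_1,p),d(c_2,p)\}.
\]
Such a pair of points is a \emph{$2$-center} of $P$.

The Euclidean versions of the problem are well understood. Cho et
al.~\cite{cho} find a $2$-center of $n$ points in the plane in $O(n\log n)$
time. For covering a convex polygon by two congruent disks, Kim and
Shin~\cite{kimshin} gave an $O(n\log^3 n\log\log n)$-time algorithm, and Choi
et al.~\cite{choi} reduced the time to $O(n\log n)$.

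Under the geodesic metric, a single center can be found in $O(n\log n)$ time by
the algorithm of Pollack et al.~\cite{psr}, and in linear time by that of Ahn
et al.~\cite{ahn}. The case of two centers was first considered by
Vigan~\cite{vigan}, and Oh, De Carufel and Ahn~\cite{oda} solved it in
$O(n^2\log^2 n)$ time. They show that the two disks split the boundary into two
chains, and they find $O(n)$ candidates for the pair of edges on which the
split occurs. Most of their work goes into handling one such pair. For a given
radius, they construct two intersections of geodesic disks, cut their
boundaries into pieces on which four coverage functions are monotone, and scan
several types of event points. They then parallelize these steps in order to
apply parametric search. Oh, Bae and Ahn~\cite{oba} adapted this approach to
covering a finite set of points in a polygon.

\subsection{Our results}

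We present a deterministic algorithm that computes a $2$-center in
$O(n^2\log n)$ time. It has three steps.
\begin{itemize}
\item A monotone walk with two indices produces fewer than $3n$ candidate
  pairs of edges.
\item For one pair of edges, we build two farthest-point Voronoi diagrams.
  After that, the radius needed for any given split can be evaluated in
  polylogarithmic time.
\item This radius is a \emph{convex} function of the two split points. A convex
  function of two variables that can be evaluated in polylogarithmic time can
  also be minimized in polylogarithmic time.
\end{itemize}
Thus we need no decision algorithm, no parallel algorithm, and no case analysis
of optimal configurations. The power of the logarithm in the last step is
large. It does not affect the asymptotic bound, but we make no claim of
practicality.

The reduction to $O(n)$ pairs of edges and the use of farthest-point diagrams
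are ideas of~\cite{oda}. We prove the reduction anew and use no lemma of that
paper. The walk is the familiar staircase search in a monotone matrix, and
locating a center by binary search in a decomposition of $P$ goes back
to~\cite{psr}. The minimization method is Megiddo's parametric
search~\cite{megiddo}, nested over the variables as in Toledo~\cite{toledo}.
We include a proof of the version we need. Our contribution is to notice the
convexity, and to arrange the computation so that the plain sequential form of
this method is fast enough.

\section{Preliminaries}

Let $v_1,\dots,v_n$ be the vertices of $P$ in clockwise order, with indices
taken modulo $n$. Let $\gamma:\R\to\partial P$ be the map that satisfies
$\gamma(k)=v_k$ and is affine on $[k-1,k]$ for every integer $k$. For
$s\le t\le s+n$, the \emph{chain} $C[s,t]$ is the set $\gamma([s,t])$. We write
$\pi(p,q)$ for the unique shortest path, or \emph{geodesic}, from $p$ to $q$,
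and $D_r(c)=\{p\in P: d(c,p)\le r\}$ for a geodesic disk. We will use that two
paths in $P$ meet whenever their endpoints alternate along $\partial P$.

We work in the setting of~\cite{oda}. The machine is a real RAM that finds the
real roots of a polynomial of bounded degree in constant time. The polygon is
in general position, meaning that the distances from any one vertex to the
other vertices are distinct. As noted in~\cite{oda}, this can be arranged by
perturbation. We need it only in order to quote Fact~\ref{fact:far} below.

We rely on three standard facts about simple polygons. The first holds because
$P$ is obtained by gluing triangles one at a time along diagonals, and is
therefore a CAT(0) space.

\begin{fact}[{\cite[Theorem~II.11.1 and Proposition~II.2.2]{bh}}]
  \label{fact:convex}
  If $p_\lambda$ and $q_\lambda$, for $0\le\lambda\le1$, traverse two geodesics
  of $P$ at constant (possibly zero) speeds, then $d(p_\lambda,q_\lambda)$ is a
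  convex function of $\lambda$.
\end{fact}

In particular, a disk contains the geodesic between any two of its points. So
it contains a chain as soon as it contains the endpoints of the chain and the
vertices on it.

The other two facts concern data structures, and we need to say how these
access a query point. A \emph{short formula} is a first-order formula over the
reals, built from polynomial inequalities, whose length and degrees are bounded
by an absolute constant. Its coefficients are arbitrary reals, each counted as
one symbol. A function is \emph{explicit} if its graph is defined by a short
formula. By quantifier elimination~\cite{bpr}, a short formula can be decided,
and an explicit function computed, in constant time at any given point.
Moreover, if all free variables but one are fixed, a short formula defines a
union of $O(1)$ points and intervals.

An \emph{evaluator of cost $T$} for a function $\varphi:X\to\R$, where
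$X\subseteq\R^k$ and $k=O(1)$, is a deterministic procedure of the following
kind. The argument $x\in X$ is hidden from it, and it learns about $x$ only by
asking whether $x$ satisfies short formulas of its choice. After at most $T$
steps it outputs an explicit function $\psi$ with $\psi(x)=\varphi(x)$. Note
that the same $\psi$ is then correct at every point of $X$ that gives the same
answers. For a known $x$, an evaluator computes $\varphi(x)$ in $O(T)$ time.
Two outputs can be compared by one question, so the maximum of two functions
with evaluators of cost $T$ has an evaluator of cost $O(T)$.

\begin{fact}[\cite{gh,hershberger}]
  \label{fact:dist}
  After $O(n)$ preprocessing time, the function $d$ on $P\times P$ has an
  evaluator of cost $O(\log n)$.
\end{fact}

This is the two-point query of Guibas and Hershberger. It inspects $p$ and $q$
only through the sign tests needed to locate them and to find tangents from
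them to stored chains. It returns either $\|p-q\|$ or
$\|p-u\|+d(u,w)+\|w-q\|$, where $u$ and $w$ are the first and last vertices at
which $\pi(p,q)$ bends.

\begin{fact}[\cite{afw,st}]
  \label{fact:far}
  For any nonempty set $V$ of vertices, after $O(n\log n)$ preprocessing time,
  the function $c\mapsto\max_{v\in V}d(c,v)$ on $P$ has an evaluator of cost
  $O(\log n)$.
\end{fact}

Indeed, the farthest-point geodesic Voronoi diagram of $V$ consists of $O(n)$
segments and hyperbolic arcs and is built in $O(n\log n)$ time~\cite{afw}.
Point location~\cite{st} finds a vertex of $V$ farthest from $c$ by comparing
$c$ with $O(\log n)$ vertical lines and arcs. Fact~\ref{fact:dist} then gives
the distance.

\section{The partition of the boundary by a \texorpdfstring{$2$}{2}-center}

A \emph{split} is a pair $(s,t)$ of reals with $s\le t\le s+n$. Define
\[
  \rho(s,t)=\min_{c\in P}\ \max_{p\in C[s,t]}d(c,p)
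  \qquad\text{and}\qquad
  \rmax(s,t)=\max\{\rho(s,t),\ \rho(t,s+n)\}.
\]
We call $\rho(s,t)$ the \emph{radius} of $C[s,t]$, and we call a point $c$
attaining it a \emph{center} of $C[s,t]$. The radius does not decrease when the
chain grows. An \emph{edge pair} is a pair $(i,j)$ of integers with $i<j<i+n$.
Its \emph{square} $Q_{ij}=[i-1,i]\times[j-1,j]$ consists of splits that have
$\gamma(s)$ on the edge $v_{i-1}v_i$ and $\gamma(t)$ on the edge $v_{j-1}v_j$.

\begin{lemma}
  \label{lem:cover}
  If geodesic disks $D_1$ and $D_2$ contain $C[s,t]$ and $C[t,s+n]$,
  respectively, then they cover $P$.
\end{lemma}
\begin{proof}
  Let $p$ be an interior point of $P$, and let $xy\subseteq P$ be a segment
  through $p$ with $x,y\in\partial P$. If one of the two chains contains both
  $x$ and $y$, then its disk contains $p$. Otherwise $x$ and $y$ alternate with
  $\gamma(s)$ and $\gamma(t)$, say with $x\in C[s,t]$. Then $xy$ meets
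  $\pi(\gamma(s),\gamma(t))$ at some point $m$. This geodesic lies in both
  disks, so $xm\subseteq D_1$ and $my\subseteq D_2$. One of these two segments
  contains $p$.
\end{proof}

Hence $\rmax(s,t)\ge r^*$ for every split. We call a split \emph{optimal} if
equality holds. By Lemma~\ref{lem:cover}, centers of the two chains of an
optimal split form a $2$-center of $P$.

\begin{lemma}
  \label{lem:split}
  There is an optimal split $(s,t)$ such that $0<s\le n$ and
  $(\lceil s\rceil,\lceil t\rceil)$ is an edge pair.
\end{lemma}
\begin{proof}
  Let $(c_1,c_2)$ be a $2$-center, which exists by compactness. The sets
  $A=\partial P\setminus D_{r^*}(c_2)$ and $B=\partial P\setminus D_{r^*}(c_1)$
  are disjoint and open in $\partial P$. If one of them contains no vertex,
  then one disk contains $\partial P$, and the split $(1,2)$ is optimal. So
  assume that each contains a vertex.

  We claim that two points $p,p'\in A$ cannot alternate with two points
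  $q,q'\in B$. Since $d(p,c_1)\le r^*<d(p,c_2)$, every $m\in\pi(p,c_1)$
  satisfies
  \[
    d(m,c_1)=d(p,c_1)-d(p,m)<d(p,c_2)-d(p,m)\le d(m,c_2).
  \]
  The same holds for $p'$. So every point of the path
  $\pi(p,c_1)\cup\pi(c_1,p')$ is strictly closer to $c_1$ than to $c_2$.
  Symmetrically, every point of $\pi(q,c_2)\cup\pi(c_2,q')$ is strictly closer
  to $c_2$. The two paths are disjoint, which proves the claim.

  Choose a vertex $v_u\in B$, and let $s$ and $t$ be the infimum and the
  supremum of $\{z\in[u,u+n]:\gamma(z)\in A\}$. As $A$ and $B$ are open and
  disjoint, we have $u<s<t<u+n$, and neither $\gamma(s)$ nor $\gamma(t)$ lies
  in $A\cup B$. Thus $C[t,s+n]$ avoids $A$. Also $C[s,t]$ avoids $B$, because a
  point of $B$ on it, together with $v_u$, would alternate with two points of
  $A$. So $C[s,t]\subseteq D_{r^*}(c_1)$ and $C[t,s+n]\subseteq D_{r^*}(c_2)$,
  and the split is optimal.

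  Since $A$ contains a vertex, there is an integer $k$ with $s<k<t<u+n<s+n$.
  This gives $\lceil s\rceil<\lceil t\rceil<\lceil s\rceil+n$. Finally, shift
  $s$ and $t$ by a common multiple of $n$ so that $0<s\le n$.
\end{proof}

\subsection{Finding the candidate edge pairs}

Start from $(i,j)=(1,2)$ and repeat the following step as long as $i\le n$.
\begin{quote}
  Declare $(i,j)$ a \emph{candidate}. If $\rho(i,j)\le\rho(j,i+n)$ and
  $j<i+n-1$, increase $j$ by one. Otherwise, increase $i$ by one.
\end{quote}

\begin{lemma}
  \label{lem:walk}
  There are fewer than $3n$ candidates, and each is an edge pair. The square of
  at least one of them contains an optimal split.
\end{lemma}
\begin{proof}
  A chain that contains all vertices has the largest possible radius. When
  $j=i+1$, the chain $C[j,i+n]$ is of this kind, so the step increases $j$
  (recall that $n\ge3$). Therefore $i<j<i+n$ holds throughout. The sum $i+j$
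  grows at each step and is less than $3n$ for every candidate, which bounds
  their number. When $j=i+n-1$, the chain $C[i,j]$ contains all vertices.
  Consequently, in all cases, $\rmax(i,j)=\rho(i,j)$ if the step increases $i$,
  and $\rmax(i,j)=\rho(j,i+n)$ if it increases $j$.

  Take $(s,t)$ from Lemma~\ref{lem:split}, and let $(i,j)$ be the last
  candidate with $i\le\lceil s\rceil$ and $j\le\lceil t\rceil$. It exists
  because $(1,2)$ satisfies both inequalities. If both are equalities, then
  $(s,t)\in Q_{ij}$ and we are done. Otherwise, since the next step violates
  one of the inequalities, there are two possibilities.
  \begin{itemize}
  \item The step increases $i$, with $i=\lceil s\rceil$ and $j<\lceil t\rceil$.
    Then $C[i,j]\subseteq C[s,t]$, and so $\rmax(i,j)=\rho(i,j)\le r^*$.
  \item The step increases $j$, with $j=\lceil t\rceil$ and $i<\lceil s\rceil$.
    Then $C[j,i+n]\subseteq C[t,s+n]$, and so $\rmax(i,j)=\rho(j,i+n)\le r^*$.
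  \end{itemize}
  In both cases the corner $(i,j)$ of $Q_{ij}$ is an optimal split.
\end{proof}

\section{An evaluation algorithm for a candidate edge pair}

In this section we construct an evaluator for $\rho$ on the square of an edge
pair. We begin with the minimization tool, which is used again in
Section~\ref{sec:opt}.

\subsection{Minimizing a convex function}

In the next two statements, $X\subseteq\R^k$ is a set of parameters, with
$k=O(1)$. We allow $k=0$, in which case there is no parameter.

\begin{lemma}
  \label{lem:one}
  Let $y^-\le y^+$ be explicit functions on $X$. Let $\varphi(x,y)$ be defined
  for $x\in X$ and $y^-(x)\le y\le y^+(x)$, and be continuous and convex in
  $y$. Let $y^*(x)$ be the smallest minimizer of $\varphi(x,\cdot)$. If
  $\varphi$ has an evaluator $E$ of cost $T$, then $y^*(x)$ and
  $\varphi(x,y^*(x))$ have evaluators of cost $O(T^2)$.
\end{lemma}
\begin{proof}
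  We first describe the procedure for a known $x$, which we drop from the
  notation $y^\pm$ and $y^*$. The function $h=\varphi(x,\cdot)$ is strictly
  decreasing on $[y^-,y^*]$ and nondecreasing on $[y^*,y^+]$.

  \emph{Comparing a number with $y^*$.} Let $y^-\le y_0<y^+$. Then $y_0<y^*$ if
  and only if $h(y_0+\eps)<h(y_0)$ for all sufficiently small $\eps>0$. To
  decide this, run $E$ on $(x,y_0)$, and call the output $\psi_0$. Then run $E$
  again, answering each question by its truth value at $(x,y_0+\eps)$ for all
  sufficiently small $\eps>0$. This value is well defined, because the question
  holds on a finite union of points and intervals. Any finite number of these
  answers are simultaneously correct for all sufficiently small $\eps$. Hence
  the run ends within $T$ steps, and its output $\psi_1$ satisfies
  $\psi_1(x,y_0+\eps)=h(y_0+\eps)$ for those $\eps$. One more short formula
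  compares $\psi_1(x,y_0+\eps)$ with $\psi_0(x,y_0)$. The comparison takes
  $O(T)$ steps in all.

  \emph{Finding $y^*$.} If $y^-=y^+$, or if a comparison shows that $y^*=y^-$,
  then $y^*$ is known. Otherwise set $a=y^-$ and $b=y^+$, and start a run of
  $E$. We maintain that $a<y^*\le b$, and that the answers given so far in this
  run are correct for $(x,y)$ whenever $a<y<b$. When $E$ asks a question $S$,
  go through the $O(1)$ boundary points $y_0$ of the set $\{y:S(x,y)\}$. If
  $y_0$ lies in the current interval $(a,b)$, compare it with $y^*$, and set
  $a=y_0$ if $y_0<y^*$ and $b=y_0$ otherwise. Afterwards $S$ has a single truth
  value on $(a,b)$, and we give this value as the answer. Within $T$ steps, $E$
  outputs a function $\psi$ such that $h=\psi(x,\cdot)$ on $(a,b)$. Therefore
  \[
    y^*=\sup\{y\in(a,b):\psi(x,\cdot)\text{ is strictly decreasing on }(a,y)\}.
  \]
  A last run of $E$ on $(x,y^*)$ gives the minimum. We made $O(T)$ comparisons,
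  so the total is $O(T^2)$ steps.

  \emph{Hiding $x$.} Each of the numbers $a$, $b$ and $y_0$ is $y^-(x)$, or
  $y^+(x)$, or the $m$-th boundary point of $\{y:S(x,y)\}$ for a \emph{single}
  question $S$ and some $m=O(1)$. We store it as this explicit function of $x$.
  In particular, its formula does not grow as the run proceeds. The procedure
  has to decide whether an $m$-th boundary point exists, whether it lies in
  $(a,b)$, which answer to give to $E$, and how two values compare. Each such
  decision is a first-order statement of bounded length about $O(1)$ stored
  functions and $O(1)$ questions or outputs of $E$, so it is a short formula in
  $x$. For the same reason, the resulting $y^*$ and minimum are explicit
  functions of $x$. Thus the procedure is an evaluator.
\end{proof}

By a \emph{trapezoid} we mean a closed trapezoid with two vertical sides, one
of which may be a single point.

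\begin{corollary}
  \label{cor:two}
  Let $Q$ be a trapezoid, and let $\varphi:X\times Q\to\R$ be such that
  $\varphi(x,\cdot)$ is continuous and convex for each $x$. If $\varphi$ has an
  evaluator of cost $T$, then $x\mapsto\min_{q\in Q}\varphi(x,q)$ has an
  evaluator of cost $O(T^4)$. For a known $x$, a minimizer can be computed in
  $O(T^4)$ time.
\end{corollary}
\begin{proof}
  Write $q=(z,y)$. For fixed $z$, the variable $y$ ranges over an interval
  whose endpoints are affine in $z$. Apply Lemma~\ref{lem:one} to $y$, with
  parameters $(x,z)$. The resulting function $\min_y\varphi(x,z,y)$ is
  continuous and convex in $z$, so the lemma applies again, to $z$. For a known
  $x$, the second application gives an optimal $z$, and the first then gives an
  optimal $y$.
\end{proof}

\subsection{Computing the radius of a chain}

We preprocess $P$ once, in $O(n\log n)$ time. We build the structure of
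Fact~\ref{fact:dist}, after rotating $P$ so that no two vertices lie on a
vertical line. We also compute the vertical decomposition of $P$
(see~\cite{bcko}). Its \emph{walls} are the vertical segments that go from a
vertex, up or down, through the interior of $P$ until they reach $\partial P$.
They cut $P$ into $O(n)$ trapezoids, each of which meets $O(1)$ others. Every
wall separates $P$, so joining the two trapezoids on either side of each wall
gives a tree $\Gamma$. Finally, we compute a centroid decomposition of
$\Gamma$. That is, we choose a node whose removal leaves components of at most
half the size, and recurse on the components.

Fix an edge pair $(i,j)$. For $(s,t)\in Q_{ij}$ and $c\in P$, let
\[
  G(s,t,c)=\max\Bigl\{d(c,\gamma(s)),\ d(c,\gamma(t)),\
  \max_{i\le k<j}d(c,v_k)\Bigr\}.
\]
By Fact~\ref{fact:convex}, $G(s,t,c)$ is the largest distance from $c$ to a
point of $C[s,t]$. Hence
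\begin{equation}
  \label{eq:rho}
  \rho(s,t)=\min_{c\in P}G(s,t,c).
\end{equation}

\begin{lemma}
  \label{lem:radius}
  After $O(n\log n)$ preprocessing time for the edge pair $(i,j)$, the function
  $\rho$ on $Q_{ij}$ has an evaluator of cost $O(\log^5 n)$. For a known
  $(s,t)\in Q_{ij}$, a center of $C[s,t]$ can be computed in $O(\log^5 n)$
  time.
\end{lemma}
\begin{proof}
  Apply Fact~\ref{fact:far} to $V=\{v_i,\dots,v_{j-1}\}$. Together with
  Fact~\ref{fact:dist}, this gives an evaluator of cost $O(\log n)$ for $G$. By
  Fact~\ref{fact:convex}, the function $g=G(s,t,\cdot)$ is convex along
  geodesics, and hence convex on each trapezoid $\tau$. By
  Corollary~\ref{cor:two}, its minimum $M_\tau$ over $\tau$, as a function of
  $(s,t)$, has an evaluator of cost $O(\log^4 n)$.

  Let $c^*$ minimize $g$ over $P$, and let $\tau^*$ be a trapezoid containing
  $c^*$. We descend the centroid decomposition, keeping a subtree $\Gamma'$
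  that contains $\tau^*$. Initially $\Gamma'=\Gamma$. Let $\tau$ be the
  centroid of $\Gamma'$. Compare $M_\tau$ with $M_{\tau'}$ for each of the
  $O(1)$ trapezoids $\tau'$ that meet $\tau$.

  Suppose that no $M_{\tau'}$ is smaller than $M_\tau$. These trapezoids and
  $\tau$ cover a neighborhood of $\tau$ in $P$. So a minimizer of $g$ on $\tau$
  is a local minimizer on $P$, and by convexity a global one. We stop and
  output $M_\tau$, and also the minimizer if $(s,t)$ is known.

  Suppose instead that $M_{\tau'}<M_\tau$ for some $\tau'$. Consider the
  geodesic from a minimizer on $\tau'$ to $c^*$. By convexity,
  $g\le M_{\tau'}<M_\tau$ along it, so it avoids $\tau$, and in particular the
  walls of $\tau$. Hence $\tau^*$ lies in the same component of $\Gamma-\tau$
  as $\tau'$. We replace $\Gamma'$ by its intersection with that component,
  which is a component of $\Gamma'-\tau$.

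  The subtree at least halves in each round and never becomes empty. So the
  search stops after $O(\log n)$ rounds, each of cost $O(\log^4 n)$.
\end{proof}

\section{An optimization algorithm for a candidate edge pair}
\label{sec:opt}

It remains to minimize $\rmax$ over the square of an edge pair $(i,j)$. Note
that $(j,i+n)$ is also an edge pair, and that $(t,s+n)\in Q_{j,i+n}$ whenever
$(s,t)\in Q_{ij}$. So whatever we prove about $\rho(s,t)$ on $Q_{ij}$ also
holds for $\rho(t,s+n)$.

\begin{lemma}
  \label{lem:convex}
  The function $\rmax$ is continuous and convex on $Q_{ij}$.
\end{lemma}
\begin{proof}
  It suffices to prove this for $\rho$. Continuity follows from~\eqref{eq:rho},
  since $G$ is continuous on the compact set $Q_{ij}\times P$. Take two splits
  $(s_0,t_0)$ and $(s_1,t_1)$ in $Q_{ij}$, and let $p_0$ and $p_1$ be centers
  of $C[s_0,t_0]$ and $C[s_1,t_1]$. For $0\le\lambda\le1$, let
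  $(s_\lambda,t_\lambda)$ interpolate the two splits linearly, and let
  $p_\lambda$ traverse $\pi(p_0,p_1)$ at constant speed. The points
  $\gamma(s_\lambda)$ and $\gamma(t_\lambda)$ each move at constant speed along
  one edge, which is a geodesic. By Fact~\ref{fact:convex}, every distance in
  the definition of $G(s_\lambda,t_\lambda,p_\lambda)$ is convex in $\lambda$,
  and so is their maximum. Therefore
  \[
    \rho(s_\lambda,t_\lambda)\le G(s_\lambda,t_\lambda,p_\lambda)
    \le(1-\lambda)\,\rho(s_0,t_0)+\lambda\,\rho(s_1,t_1).\qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:pair}
  For an edge pair $(i,j)$, we can compute in $O(n\log n)$ time the values
  $\rho(i,j)$ and $\rho(j,i+n)$, the minimum of $\rmax$ on $Q_{ij}$, and
  centers of the two chains of a split attaining this minimum.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{lem:radius} to $(i,j)$ and to $(j,i+n)$. This takes
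  $O(n\log n)$ time and gives evaluators of cost $O(\log^5 n)$ for $\rho(s,t)$,
  $\rho(t,s+n)$ and $\rmax(s,t)$ on $Q_{ij}$. Running the first two at the
  corner $(i,j)$ gives the two values. By Lemma~\ref{lem:convex}, we may apply
  Corollary~\ref{cor:two} to $\rmax$ on the square $Q_{ij}$, with no parameter.
  It returns the minimum and a minimizing split in $O(\log^{20}n)$ time, which
  is $O(n)$. Lemma~\ref{lem:radius} then gives the two centers.
\end{proof}

\begin{theorem}
  \label{thm:main}
  There is a deterministic algorithm that finds a geodesic $2$-center of a
  simple polygon with $n$ vertices in $O(n^2\log n)$ time, and hence in
  $O(n^2\log^2 n)$ time.
\end{theorem}
\begin{proof}
  Generate the candidates one by one and apply Lemma~\ref{lem:pair} to each.
  This also supplies the two values that determine the next candidate. Return
  the two centers found for the smallest value of $\rmax$. By
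  Lemma~\ref{lem:walk}, this value is $r^*$, and the total time is
  $O(n^2\log n)$. By Lemma~\ref{lem:cover}, the disks of radius $r^*$ around
  the returned points cover $P$.
\end{proof}

\begin{remark}
  Building the Voronoi diagrams is the only bottleneck, and the candidates can
  share them. Group the vertices into consecutive blocks of size
  $B=\lceil n^{1/17}\rceil$. Take a balanced binary tree over the blocks, and
  apply Fact~\ref{fact:far} to the vertex set of each of its $O(n/B)$ nodes.
  Any run of consecutive vertices is a union of $O(\log n)$ of these sets and
  $O(B)$ single vertices. So $G$ has an evaluator of cost $T=O(B\log n)$
  without further preprocessing. The proofs above then handle a candidate in
  $O((T^4\log n)^4)$ time, and the total becomes
  $O(n^{2-1/17}\log^{20}n)$, which is subquadratic.
\end{remark}

\end{document}
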